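\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\BP}{\mathbf P}
\newcommand{\BA}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oM}{\overline M}
\newcommand{\tM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\adj}{^{\rm adj}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\coker}{coker}
\newtheorem{Theorem}{Theorem}[section]
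\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\title[Moduli of stable parabolic $\phi$-connections]
{Moduli of stable parabolic $\phi$-connections, anti-canonical
divisors and geometry of Garnier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the moduli space of stable parabolic $\phi$-connections of
rank $2$ with $n$ poles on a curve of genus $g$, for every generic weight
and all exponents. It is smooth only for $(g,n)=(0,4)$, which answers a
question of Inaba, Iwasaki and Saito. For small weights, we construct a
resolution of its main component whose boundary has simple normal
crossings and is the support of an explicit anti-canonical divisor. This
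extends the Okamoto--Painlev\'e pair of type $D_4^{(1)}$ to all Garnier
systems and to higher genus. In arbitrary rank, we show that the boundary
of the normalized main component is the support of an anti-canonical
divisor.
\end{abstract}
\maketitle

\section{Introduction}

Inaba, Iwasaki and Saito \cite{IIS1} realized the phase spaces of the
Painlev\'e VI equation and of the Garnier systems as the moduli spaces $M$
of stable parabolic connections of rank $2$ on $\BP^1$ with $n$ poles.
They embedded $M$ in a projective moduli space $\oM$ of parabolic
$\phi$-connections. The main theorem of \cite{IIS2} says that, for $n=4$
and certain small weights, $\oM$ is Okamoto's surface and the equation
$\wedge^2\phi=0$ defines its anti-canonical divisor. Whether $\oM$ is
smooth for $n\ge5$ was left open in \cite[Remark 3.2]{IIS2}.

In this paper we treat every $n$, on a curve of any genus $g$. Put
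$N=3g-3+n$, so that $\dim M=2N$, and let $X$ be the closure of $M$ in
$\oM$. Theorem \ref{thm:A} gives the following for all generic weights
and all exponents.
\begin{itemize}
\item $\oM$ is the union of $X$ and the locus $\phi=0$. This locus is
empty or irreducible of dimension $3N+g-2$.
\item The boundary of the normalization of $X$ is the support of an
anti-canonical divisor, whose multiplicities we compute.
\item $\oM$ is not normal unless $(g,n)=(0,4)$. In that case it gives an
Okamoto--Painlev\'e pair of type $D_4^{(1)}$ for every generic weight.
\end{itemize}

So the theorem of \cite{IIS2} does not extend word for word. Its extension
is Theorem \ref{thm:B}. For small weights, we resolve $X$ by a smooth
projective Poisson variety $\tM$ such that $\tM\setminus M$ is a simple
normal crossing divisor $\cD_0+\cD_1$ and
\[
 -K_{\tM}=(N+1)\cD_0+\cD_1 .
\]
For $g=0$, the divisor $\cD_1$ has $2^{n-2}(n-3)$ components. For
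$(g,n)=(0,4)$ we have $\tM=\oM$, and the formula becomes
$2D_0+D_1+D_2+D_3+D_4$. A variant gives such a compactification of $M$
for every generic parabolic weight (Corollary \ref{cor:C}).

The closest earlier work is that of Matsumoto \cite{Ma1}. He defined
$\phi$-connections of any rank by putting flags on both bundles, and proved
the analogue of the theorem of \cite{IIS2} for rank $3$ and three poles.
He left the irreducibility of his moduli spaces open in general. Other
two-dimensional moduli spaces of connections are described in \cite{Ma2}.
For $g=0$ and $n=5$, there are explicit models of the phase space in
\cite{LS}, \cite{KS}, \cite{Mb} and \cite{Ta}, obtained by other methods.

We use three ideas from elsewhere. The compactification by a
$\Gm$-quotient of $\lambda$-connections is due to Simpson \cite{Si}, and
was used for $n=4$ by Arinkin \cite{Ar}. The second flag is Matsumoto's.
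The defect and the equations $x_1y_1=\dots=x_my_m$ come from Schieder's
study of the Drinfeld--Lafforgue--Vinberg degeneration \cite{Sch}.

The paper is arranged as follows. In \S\ref{sec:mot} we recall the case of
four poles, and in \S\ref{sec:rev} the moduli spaces. In
\S\ref{sec:main} we state and prove the main theorems. In
\S\ref{sec:rank} we show that the boundary supports an anti-canonical
divisor in every rank, and that Matsumoto's spaces are reducible for
$g\ge2$. In rank $\ge3$ we obtain a normal compactification, and we do not
prove that a smooth one with this property exists. The base field is $\C$.

\section{Motivation--Okamoto--Painlev\'e pairs and the case of four poles}
\label{sec:mot}

\begin{Definition}[\cite{STT}]
Let $\Sigma$ be a smooth projective rational surface and
$Y=\sum m_iY_i\in|-K_\Sigma|$. Then $(\Sigma,Y)$ is an
\emph{Okamoto--Painlev\'e pair} if $Y\cdot Y_i=0$ for all $i$. It has
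\emph{type $D_4^{(1)}$} if $Y=2Y_0+Y_1+\dots+Y_4$, where the $Y_i$ are
$(-2)$-curves and $Y_1,\dots,Y_4$ are disjoint and meet $Y_0$ once.
\end{Definition}

With the notation of \S\ref{sec:rev}, \cite[Theorem 4.1]{IIS2} assumes
\[
 (g,n)=(0,4),\quad \beta_1=\beta_2,\quad \alpha'_j\ll1,\quad
 w_i<\textstyle\sum_{j\ne i}w_j .
\]
It identifies $\oM$ with an eight-point blow-up of a Hirzebruch surface,
and shows that $(\oM,\{\wedge^2\phi=0\})$ is a pair of type $D_4^{(1)}$.
The proof rests on the fact that the underlying bundles are always
$\cO\oplus\cO(-1)$. This fails for $n\ge5$, so we use deformation theory in
place of normal forms. The condition $Y\cdot Y_i=0$ will be replaced by
the statement that $\cO(Y)$, restricted to the boundary, is pulled back
from $\BP^{N-1}$.

\section{Moduli spaces of parabolic $\phi$-connections. A review}
\label{sec:rev}

\subsection{Parabolic $\phi$-connections}
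Let $C$ be a smooth projective curve of genus $g$, and let
$D=t_1+\dots+t_n$ be a reduced divisor. We assume $n\ge4$ if $g=0$,
$n\ge2$ if $g=1$, and $n\ge1$ otherwise. Put
\[
 K=\Omega^1_C,\quad K_D=K(D),\quad \cQ=K^{2}(D),\quad N=3g-3+n .
\]
Then $\cQ$ is base point free of degree $e=N-1+g$, and $h^0(\cQ)=N$. We
have $N\ge2$ unless $(g,n)=(0,4)$. A subset $S\subset\{1,\dots,n\}$ and
its complement $S^c$ are also regarded as reduced divisors. Fix a line
bundle $L$ of degree $d$, a connection $\nabla_L:L\to L\otimes K_D$ and
$\lambda_1,\dots,\lambda_n\in\C$. Put
$\lambda_i^-=\res_{t_i}\nabla_L-\lambda_i$.

\begin{Definition}
Let $\hbar\in\C$. An \emph{$\hbar$-object} consists of rank $2$ bundles
$E_1,E_2$ with $\det E_k\cong L$, a homomorphism $\psi:E_1\to E_2$, an
additive map $\nabla:E_1\to E_2\otimes K_D$ and lines
$l_i\subset E_1|_{t_i}$, such that
\begin{enumerate}
\item[(i)] $\nabla(hs)=\hbar\psi(s)\otimes dh+h\nabla s$ for $h\in\cO_C$,
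\item[(ii)] $\nabla s_1\wedge\psi s_2+\psi s_1\wedge\nabla s_2
=\hbar\nabla_L(\psi s_1\wedge\psi s_2)$,
\item[(iii)] $(\res_{t_i}\nabla-\hbar\lambda_i\psi)(l_i)=0$.
\end{enumerate}
A \emph{parabolic $\phi$-connection} is a $1$-object, and we then write
$\phi$ for $\psi$. An object is \emph{simple} if its endomorphisms are
scalars.
\end{Definition}

Replacing $\psi$ by $\phi=\hbar\psi$ turns an $\hbar$-object into a
$\phi$-connection. The determinant $\delta=\wedge^2\psi$ is constant along
$C$. We always use local frames of $E_1$ and $E_2$ with the same
determinant in $L$. If $\nabla=\hbar\psi\,d+\Theta$ in such frames and
$\theta_L$ is the connection form of $L$, then
\begin{equation}\label{eq:loc}
 \det\psi=\delta,\qquad \tr(\psi\adj\Theta)=\hbar\delta\theta_L .
\end{equation}
Here $\psi\adj$ is the adjugate matrix, and the second equation is (ii).

\subsection{Stability}
A \emph{weight} consists of rational numbers
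$0\le\alpha'_1<\dots<\alpha'_{2n}<1$ and positive integers
$\beta_1,\beta_2$. We give $l_i$ the weight $\alpha'_{2i}$ and
$E_1|_{t_i}/l_i$ the weight $\alpha'_{2i-1}$, and put
$w_i=\alpha'_{2i}-\alpha'_{2i-1}$. A pair of subbundles $F_k\subset E_k$
is \emph{invariant} if $\phi F_1\subset F_2$ and
$\nabla F_1\subset F_2\otimes K_D$. Following \cite{IIS1}, we fix
$\gamma\gg0$ and call a $\phi$-connection \emph{stable} if the slope
\[
 \frac{\beta_1(\pardeg F_1-n\rank F_1)+\beta_2(\deg F_2-\gamma\rank F_2)}
 {\beta_1\rank F_1+\beta_2\rank F_2}
\]
of every proper nonzero invariant pair is less than that of $(E_1,E_2)$.
Put
\[
 \sigma(d_1,d_2,S)=\beta_1\Bigl(2d_1-d+\sum_{i\in S}w_i
 -\sum_{i\notin S}w_i\Bigr)+\beta_2(2d_2-d).
\]
For a pair $F$ of line subbundles, let
$\sigma(F)=\sigma(\deg F_1,\deg F_2,\{i\mid l_i=F_1|_{t_i}\})$. We always
assume that the weight is generic. In particular $\sigma$ never vanishes.

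\begin{Lemma}\label{lem:stab}
For $\gamma\gg0$, stability is equivalent to the following two conditions.
\begin{enumerate}
\item[(S1)] Every invariant pair has $\rank F_1\le\rank F_2$.
\item[(S2)] Every invariant pair of line subbundles has $\sigma(F)<0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For line subbundles the slope inequality is (S2), for any $\gamma$. Let
$G_k\subset E_k$ be line subbundles of maximal degree. Their degrees are
bounded below by Riemann--Roch, and $(G_1,G_2)$ is invariant once
$\deg G_1+\deg G_2>d+\deg K_D$. Hence the objects satisfying (S2) form a
bounded family. In this family the degrees of subbundles are bounded
above, so pairs with $\rank F_1<\rank F_2$ do not destabilize for
$\gamma\gg0$. If (S1) fails, it fails for $(\ker\phi\cap\ker\nabla,0)$ or
for the smallest invariant pair $(E_1,F_2)$. The degrees of these pairs are
bounded below, so they destabilize for $\gamma\gg0$.
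\end{proof}

\subsection{Existence of the moduli spaces}

\begin{Theorem}[\cite{IIS1}; see {\cite[Theorem 4.1]{In}}]
For a generic weight, the stable parabolic $\phi$-connections have a
projective moduli scheme $\oM$. The same holds relatively, for a family of
data $(C,D,L,\nabla_L,\lambda)$ over a base of finite type.
\end{Theorem}

The cited theorem is stated without the conditions (ii), (iii) and
$\det E_k\cong L$, which are closed. A universal family exists because
scalars act on $l_1$ with weight one. Let $Y$ and $Z$ be the zero schemes
of $\wedge^2\phi$ and of $\phi$ in $\oM$. Then $M=\oM\setminus Y$ is the
moduli space of $\alpha$-stable parabolic connections, where
$\alpha=\beta_1\alpha'/(\beta_1+\beta_2)$. It is smooth of dimension $2N$
and has a symplectic form $\omega_M$ (\cite{IIS1}, \cite{In}). Let $X$ be
its reduced closure in $\oM$.

In the version of \cite{Ma1}, the bundles $E_1,E_2$ have rank $r$ and
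degree $d$, and no condition is put on determinants. Both carry weighted
full flags $l^{(k)}_{i,*}$. The map $\phi$ preserves the flags, and
\[
 (\res_{t_i}\nabla-\nu_{i,j}\phi)(l^{(1)}_{i,j})\subset l^{(2)}_{i,j+1}
\]
for fixed exponents with $d+\sum\nu_{i,j}=0$. Stability is defined by the
slope $(\pardeg F_1+\pardeg F_2-\gamma\rank F_2)/(\rank F_1+\rank F_2)$.

\begin{Theorem}[{\cite[Theorem 1.1]{Ma1}}]\label{thm:Ma}
The stable objects of this kind have a fine moduli scheme $\oM_r$, which is
projective for generic weights.
\end{Theorem}

\subsection{The scaling action}
Let $\cH\to\BA^1$ be the algebraic space of simple $\hbar$-objects, with
$\hbar$ variable. Then $\oM$ is open in the fiber $\cH_1$. The group $\Gm$
acts by $\rho_c(\hbar,\nabla)=(c\hbar,c\nabla)$, and
$\{\hbar\ne0\}=\Gm\times\cH_1$. A tensor $u$ has \emph{$\Gm$-weight} $k$
if $\rho_c^*u=c^ku$.

The open set $\cH^\circ=\{\delta\ne0\}$ parametrizes simple parabolic
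$\hbar$-connections. Its relative tangent complex is given by
$u\mapsto[\nabla,u]$, from traceless parabolic endomorphisms to traceless
strongly parabolic endomorphisms with values in $K_D$. This complex is
Serre self-dual and has $\bH^0=0$. So $\cH^\circ$ is smooth over $\BA^1$
of relative dimension $2N$, and the trace pairing is a nondegenerate
relative $2$-form $\omega$ extending $\omega_M$ (cf.\ \cite{IK}). The
pairing is linear in the variations of $\nabla$, so $\omega$ has
$\Gm$-weight $1$. Therefore
\[
 \eta=d\hbar\wedge\omega^N
\]
is a nowhere vanishing top form on $\cH^\circ$ of $\Gm$-weight $N+1$. On
$\Gm\times M$ it equals $\hbar^Nd\hbar\wedge\omega_M^N$.

\section{Structure of the moduli spaces for arbitrary $n$ (rank $2$ case)}
\label{sec:main}

\subsection{Main Theorems}
A \emph{type} is a triple $\tau=(d_1,d_2,S)$, with $d_1,d_2\in\mathbf Z$,
such that
\[
 m:=d_1+d_2-d\ge0,\qquad 0\le k:=d_2-d_1+\deg K_D-|S|\le e .
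\]
We call $m$ its \emph{defect}, and say that $\tau$ is \emph{stable} if
$\sigma(\tau)<0$.

\begin{Theorem}\label{thm:A}
For every generic weight and all $\lambda$, the following hold.
\begin{enumerate}
\item As a set, $\oM=X\cup Z$. The locus $Z$ is empty if and only if some
stable type has defect $N$. Otherwise $Z$ is irreducible of dimension
$3N+g-2$ and meets $X$.
\item On the normalization of $X$, the form $\omega_M^N$ has a pole along
every component of the complement of $M$. The order is $N+1$ if $\phi=0$
at the generic point of the component. It is $m+1$ if $\phi$ has rank one
there and has $m$ zeros on $C$.
\item If $(g,n)\ne(0,4)$, then $\oM$ is not normal, hence not smooth.
\item If $(g,n)=(0,4)$, then $\oM$ is smooth and $(\oM,Y)$ is an
Okamoto--Painlev\'e pair of type $D_4^{(1)}$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:B}
Assume moreover that $\beta_1=\beta_2$ and $\sum w_i<2$. There is a
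projective birational morphism $\tM\to X$, which is an isomorphism over
$M$, with the following properties.
\begin{enumerate}
\item $\tM$ is smooth and projective, and $\tM\setminus M$ is a simple
normal crossing divisor $\cD=\cD_0+\cD_1$ with $\cD_0$ smooth. The same
holds relatively, for a family of data over a smooth base. If $g=0$, then
$\cD_1$ has $2^{n-2}(n-3)$ irreducible components.
\item The Poisson structure $\omega_M^{-1}$ extends to $\tM$, and
\[
 -\dv(\omega_M^N)=(N+1)\cD_0+\cD_1 .
\]
\item The pull-back of $Y$ is $\widetilde Y=2\cD_0+\cD_1$. There is a
surjective morphism $h:\cD\to|\cQ|=\BP^{N-1}$ with
$\cO(\widetilde Y)|_{\cD}\cong h^*\cO(1)$.
\end{enumerate}
If $(g,n)=(0,4)$, then $\tM=\oM$.
\end{Theorem}

\begin{Corollary}\label{cor:C}
For every generic parabolic weight $\alpha$ and all $\lambda$, the moduli
space of $\alpha$-stable parabolic connections of rank $2$ with determinant
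$(L,\nabla_L)$ has a smooth projective compactification whose boundary is
a simple normal crossing divisor $\cD_0+\cD_1$ satisfying Theorem
\ref{thm:B} (2).
\end{Corollary}

\begin{Remark}
Both cases of Theorem \ref{thm:A} (1) occur for $g=0$, $d=-1$ and every
$n$. Under the hypothesis of Theorem \ref{thm:B} we have
$\sigma(\tau)=\beta_1(2m+\sum\pm w_i)$, so every stable type has defect
$0$ and $\dim Z=3n-11$. If $\beta_2\gg\beta_1$, the type
$(n-3,-1,\emptyset)$ is stable of defect $N$, so $Z=\emptyset$.
\end{Remark}

\subsection{The locus where $\psi$ has rank one}
Consider an $\hbar$-object with $\psi\ne0$ and $\delta=0$. Let
$A_1=\ker\psi$, let $A_2$ be the saturation of the image of $\psi$, and put
$B_j=E_j/A_j$. Condition (ii) says exactly that
$\nabla A_1\subset A_2\otimes K_D$. Put $S=\{i\mid l_i=A_1|_{t_i}\}$. By
(i) and (iii), $\psi$ and $\nabla$ induce homomorphisms
\[
 f:B_1\to A_2,\quad a:A_1\to A_2\otimes K_D(-S),\quad
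 b:B_1\to B_2\otimes K_D(-S^c).
\]
So $ab\in H^0(\cQ)$. Values such as $a(p)$ and $b(p)$ will be taken in
$K_D$.

Condition (S1) holds if and only if $ab\ne0$. In that case
$\tau=(\deg A_1,\deg A_2,S)$ is a type, called the type of the object, and
$f$ has $m$ zeros. Moreover $A=(A_1,A_2)$ is the only pair of line
subbundles preserved by $\psi$ and $\nabla$. Indeed, $F_1\ne A_1$ would
force $F_2=A_2$ and $b=0$, while $F_1=A_1$ forces $F_2=A_2$. Hence a
$\phi$-connection with $\rank\phi=1$ is stable if and only if $ab\ne0$ and
its type is stable.

Let $P_\tau$ be the moduli space of the data $(A_1,A_2,a,b,f)$ of type
$\tau$. Automorphisms of the four line bundles rescale $a,b,f$
independently. The divisors of $a,b,f$ determine $A_1^{-1}A_2$ and
$A_1A_2$. So $P_\tau$ is an \'etale cover of degree $2^{2g}$ of
\[
 \{(\Delta,\Delta')\in\Sym^kC\times\Sym^{e-k}C\mid
 \Delta+\Delta'\in|\cQ|\}\times\Sym^mC .
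\]
It is therefore finite and flat over $|\cQ|\times\Sym^mC$, of pure
dimension $N-1+m$. We call a point of $P_\tau$ \emph{general} if
$\dv(ab)+\dv f+D$ is reduced, where $\dv(ab)\in|\cQ|$. General points are
dense, and they are smooth points.

Let $R_\tau$ be the moduli space of simple objects of type $\tau$. In
families we require that the $A_j$ be subbundles, that $\psi$ factor
through $f$, and that $l_i=A_1|_{t_i}$ for $i\in S$. Then $R_\tau\to\cH$
is a monomorphism.

\begin{Lemma}\label{lem:R}
$R_\tau$ is an affine bundle of rank $N-m$ over $P^\circ_\tau\times\BA^1$,
for an open subset $P_\tau^\circ\subset P_\tau$. If $\tau$ is stable, then
$P_\tau^\circ=P_\tau$, and so $m\le N$. If $m=0$, then $P_\tau^\circ$
contains all general points.
\end{Lemma}

\begin{proof}
Fix $\hbar$ and a point of $P_\tau$. Locally on $C$, an object over this
point is given by splittings $E_j=A_j\oplus B_j$, with $l_i=B_1|_{t_i}$
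for $i\notin S$, and by the entry $\Theta_{12}$. The only constraint is
$\res_{t_i}\Theta_{12}=\hbar\lambda_if(t_i)$ for $i\notin S$. Changes of
splitting act through the complex
\[
 \cG^\bullet:\ \sHom(B_1,A_1)(-S^c)\oplus\sHom(B_2,A_2)\longrightarrow
 \sHom(B_1,A_2)\otimes K_D(-S^c),
\]
with differential $(u_1,u_2)\mapsto au_1-u_2b$. The differential is
generically surjective, so $\bH^2(\cG^\bullet)=0$. Hence the objects form a
torsor under $\bH^1(\cG^\bullet)$, and this also holds over an affine
base. Riemann--Roch gives
\begin{equation}\label{eq:chi}
 \dim\bH^1-\dim\bH^0=(m+g-1+|S|)-(2m-|S^c|+2-2g)=N-m .
\end{equation}
The endomorphism ring of an object is $\C\oplus\bH^0(\cG^\bullet)$. So we
take for $P_\tau^\circ$ the open set where $\bH^0=0$.

If $(u_1,u_2)\in\bH^0$ is nonzero, then both $u_j$ are nonzero. This gives
$2d_1-d\ge|S^c|$ and $2d_2-d\ge0$, so $\tau$ is not stable. At a general
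point $u_2$ must also vanish on $S$, and adding degrees gives $2m\ge n$.
\end{proof}

Over each point of $P^\circ_\tau$ there is a \emph{split point} of
$R_\tau$, given by $\hbar=0$, $E_j=A_j\oplus B_j$ and $\nabla=a\oplus b$.
It is fixed by $\Gm$. The action is trivial on $P_\tau$, and it multiplies
$\hbar$ and the extension class by $c$. So at a general split point the
cotangent space of $R_\tau$ has $\Gm$-weight $1$ with multiplicity
$N-m+1$, and its other $\Gm$-weights are $0$.

\subsection{Local structure along $R_\tau$}

\begin{Lemma}\label{lem:eq}
Let $o\in R_\tau$. Assume that $f$ has simple zeros $p_1,\dots,p_m$ and
that $b(t_i)\ne0$ for $i\in S$. Let $(R,\fm)$ be the complete local ring of
$\cH$ at $o$. There are $x_j,y_j\in\fm$ such that
\[
 x_jy_j=\delta,\qquad b(p_j)x_j+a(p_j)y_j\in\fm\cdot(x_j,y_j),
\]
and such that $R/(\delta,x_1,y_1,\dots,x_m,y_m)=\widehat\cO_{R_\tau,o}$.
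\end{Lemma}

\begin{proof}
Let $z$ be a coordinate at $p_j$. Choose frames of the universal family
over $R[[z]]$ such that, modulo $\fm$,
\[
 \psi\equiv\begin{pmatrix}0&f\\0&0\end{pmatrix},\qquad
 \Theta\equiv\begin{pmatrix}a&*\\0&b\end{pmatrix}.
\]
By Weierstrass preparation, $\psi_{12}$ is a unit times $z-\zeta$ with
$\zeta\in\fm$. Put $x_j=\psi_{11}(\zeta)$ and $y_j=\psi_{22}(\zeta)$. The
equation $\det\psi=\delta$ and its derivative at $z=\zeta$ give
$x_jy_j=\delta$ and $\psi_{21}(\zeta)\in\fm\cdot(x_j,y_j)$. The second
equation of \eqref{eq:loc} at $z=\zeta$ then gives the other relation.

The elements $\delta,x_j,y_j$ vanish on $R_\tau$. Conversely, modulo these
elements $\psi$ is divisible by $z-\zeta$ near each $p_j$. The quotient is
nowhere zero and has determinant $0$, so its kernel and image define line
subbundles $A_1,A_2$. By (ii) they form an invariant pair. For $i\in S$,
condition (iii) says that $b(t_i)$ kills the image of $l_i$ in $B_1$.
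Hence $l_i=A_1|_{t_i}$, and the family lies in $R_\tau$.
\end{proof}

\begin{Proposition}\label{prop:loc}
At a general split point $o\in R_\tau$, the complete local ring of $\cH$ is
\[
 \begin{cases}
 \C[[s_1,\dots,s_{2N},\delta]]&\text{if }m=0,\\
 \C[[s_1,\dots,s_{2N},x_1,\dots,x_m]]/(x_j^2-x_1^2)_j,
 \quad\delta=x_1^2,&\text{if }m\ge1 .
 \end{cases}
\]
In particular, $R_\tau$ lies in the closure of $\cH^\circ$.
\end{Proposition}

\begin{proof}
Since $a(p_j)b(p_j)\ne0$, Lemma \ref{lem:eq} shows that $y_j$ is a unit
times $x_j$. After multiplying $x_j$ by a unit we have $x_j^2=\delta$. As
$R_\tau$ is smooth of dimension $2N$ at $o$, the ring $R$ is a quotient of
the ring $R_0$ in the statement. The ring $R_0$ is reduced. Its branches
are smooth of dimension $2N+1$, and for $m\ge1$ they are given by
$x_j=\pm x_1$. Now $\cH^\circ$ has pure dimension $2N+1$. So $\Spec R$
contains every branch in which it has an arc with $\delta\ne0$.

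We construct such arcs $o_\xi$, with $\hbar=0$. Away from the $p_j$, keep
the bundles $A_1\oplus B_1$ and $A_2\oplus B_2$, the lines $l_i$ and
$\nabla=a\oplus b$, and put
\[
 \psi=\begin{pmatrix}0&f\\ \xi^2/f&0\end{pmatrix}.
\]
Choose $c_j\in\C$ with $c_j^2=a(p_j)/b(p_j)$. Extend $E_1$ and $E_2$ over
$p_j$ by the frames
\[
 \begin{pmatrix}1&0\\ \xi c_j/f&1\end{pmatrix}
 \quad\text{and}\quad
 \begin{pmatrix}1&0\\ \xi c_jb/(af)&1\end{pmatrix}.
\]
In these frames $\nabla$ is still $a\oplus b$, and
\[
 \psi=\begin{pmatrix}\xi c_j&f\\
 \xi^2(1-c_j^2b/a)/f&-\xi c_jb/a\end{pmatrix}
\]
is regular. This is an arc through $o$ with $\delta=-\xi^2$. A change of
frames that is trivial modulo $\xi$ changes $\psi_{11}$ by a multiple of
$\xi f$, modulo $\xi^2$. So $x_j\equiv\kappa_jc_j\xi$ modulo $\xi^2$, with
$\kappa_j\ne0$ independent of the choice of $c_1,\dots,c_m$. Varying the
signs of the $c_j$, we reach every branch. Hence $R=R_0$.

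Every component of $R_\tau$ contains a general split point, which gives the
last assertion.
\end{proof}

\begin{Proposition}\label{prop:pole}
On the normalization of the closure of $\cH^\circ$, the form $\eta$ has a
pole of order $m+1$ along each prime divisor lying over a component of
$R_\tau$. If $m=0$, then $\omega^{-1}$ is regular at the generic point of
such a divisor.
\end{Proposition}

\begin{proof}
The divisor contains a point $o'$ over a general split point. This point
is fixed by $\Gm$. By Proposition \ref{prop:loc}, the normalization is
smooth at $o'$, and near $o'$ the set $\delta=0$ is a smooth divisor,
\'etale over $R_\tau$. Choose homogeneous formal coordinates $(s,x)$ such
that this divisor is $x=0$.

The matrices ${\rm diag}(c^2,c)$ on $E_1$ and ${\rm diag}(c,1)$ on $E_2$
give an isomorphism $\rho_c(o_\xi)\cong o_{\xi/c}$. So $x$ has
$\Gm$-weight $\varpi=-2$ if $m=0$, and $\varpi=-1$ if $m\ge1$. Write
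$\eta$ as a unit times $x^{-q}ds_1\wedge\dots\wedge ds_{2N}\wedge dx$.
Comparing $\Gm$-weights gives
\[
 N+1=(N-m+1)+(1-q)\varpi .
\]
In both cases $q=m+1$.

Let $m=0$. Since $\omega^{-1}$ has $\Gm$-weight $-1$, the bracket of two
coordinates is homogeneous of $\Gm$-weight at most $1$. A monomial with a
negative power of $x$ has $\Gm$-weight at least $2$. So the brackets are
regular.
\end{proof}

\subsection{The locus $\phi=0$}
Let $M'$ parametrize a point of $\oM$ together with a factorization
$\phi=\hbar\psi$, such that $\psi\ne0$ and $(\psi,\nabla)$ is an
$\hbar$-object. We identify $(\hbar,\psi)$ with $(c\hbar,c^{-1}\psi)$.
Since $\psi$ determines $\hbar$, this is a closed subscheme of the
projective $\oM$-scheme of lines in $\Hom(E_1,E_2)$. The projection
$p:M'\to\oM$ is an isomorphism over $\oM\setminus Z$. The scheme $M'$ is
also the quotient of an open subset of $\cH$ by the action of $\Gm$, which
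is free there.

Put $H=\{\hbar=0,\ \delta\ne0\}\subset M'$. It is a smooth divisor,
possibly empty, in the smooth open set $\{\delta\ne0\}$. By Lemma
\ref{lem:R}, its complement in $\{\hbar=0\}$ has dimension at most $2N-2$.

\begin{Lemma}\label{lem:H}
Along $H$, the form $\omega_M^N$ has a pole of order $N+1$, and
$\omega_M^{-1}$ is regular.
\end{Lemma}

\begin{proof}
Let $v$ be the vector field generating the action. The tensors
$\hbar^{-N-1}\iota_v\eta$ and $\hbar\,\omega^{-1}$ are invariant, and they
descend to $\omega_M^N$ and $\omega_M^{-1}$. As the action is free,
$\iota_v\eta$ vanishes nowhere.
\end{proof}

Let $\cZ$ be the stack of $\phi$-connections with $\phi=0$ and $\nabla$
injective. By (S1), its stable locus is a $\Gm$-gerbe over $Z$.

\begin{Lemma}\label{lem:Z}
$\cZ$ is irreducible of dimension $3N+g-3$. It is smooth if $g=0$.
\end{Lemma}

\begin{proof}
Condition (ii) is vacuous. Condition (iii) says that $\nabla$ extends to
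the upper modification $E_1^+$ of $E_1$ along the $l_i$. The inclusion
$E_1^+\subset E_2\otimes K_D$ has colength $e$. So a point of $\cZ$ is a
parabolic bundle $(E_1,l)$, together with a length $e$ quotient of
$(E_1^+)^\vee$ whose cycle lies in $|\cQ|$.

The stack of $(E_1,l)$ is smooth and irreducible of dimension $N-1$. The
Quot scheme is smooth of dimension $2e$, and the condition on the cycle is
locally given by $g$ equations. So $\cZ$ is smooth for $g=0$, and in
general each component has dimension at least $N-1+2e-g=3N+g-3$. By the
Hermite normal form, the quotients with a given cycle form a variety of
dimension $e$, which is $(\BP^1)^e$ for a reduced cycle. So the part of
$\cZ$ over reduced cycles is irreducible of dimension $3N+g-3$, and the
rest has smaller dimension.
\end{proof}

\begin{Proposition}\label{prop:dich}
\begin{enumerate}
\item If a stable type has defect $N$, then it is the only such type, and
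$Z=\emptyset$.
\item If $H=\emptyset$, then some stable type has defect $N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $\tau$ be such a type. Consider the points of $\cZ$ that are
extensions $0\to B\to E\to A\to0$. Here $(A_j,B_j,a,b)$ is of type $\tau$,
no $f$ is given, and $l_i=B_1|_{t_i}$ exactly for $i\notin S$. The pairs
$(A,B)$ have $N-1+g$ moduli and automorphism group $\Gm^2$. By
\eqref{eq:chi} with $A$ and $B$ exchanged, the stack of extensions of a
given pair has dimension $N+m=2N$. The total dimension is
$3N+g-3=\dim\cZ$.

We have $\sigma(B)=-\sigma(\tau)>0$. Any other invariant pair $F$ of line
subbundles injects into $A$, and $F_1\to A_1$ vanishes at each $t_i$ with
$i\notin S$ and $l_i=F_1|_{t_i}$. Since $w_i<1$, we get
$\sigma(F)\le\sigma(\tau)<0$. So $B$ is the unique destabilizing pair.
Hence these extensions contain a dense open subset of $\cZ$. This shows
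that $Z=\emptyset$, and that the generic point of $\cZ$ determines $\tau$.

(2) Consider the Higgs bundles $(E,\theta,l)\in\cH^\circ\cap\{\hbar=0\}$
such that the divisor of $\det\theta\in H^0(\cQ)$ is reduced and disjoint
from $D$. Their spectral curves are smooth and connected. By the spectral
correspondence \cite{BNR} they form a nonempty open set, so they have
$2N-1$ moduli up to scaling.

As $H=\emptyset$, each has line subbundles $B_1,B_2\subset E$ with
$\theta B_1\subset B_2\otimes K_D$ and $\sigma(B)>0$. Since $\theta$ has no
eigenline, $B_1\ne B_2$. Put $A_j=E/B_j$ and
$S=\{i\mid l_i\ne B_1|_{t_i}\}$. The natural map $f:B_1\to A_2$ and the
maps $a,b$ induced by $\theta$ give a point of $P_\tau$, where
$\sigma(\tau)=-\sigma(B)<0$.

As $\theta^2$ is scalar, $\theta$ is off-diagonal on
$B_1\oplus B_2\subset E$. The point of $P_\tau$ determines this Higgs
subsheaf up to scaling. Then $E$ is determined by an effective divisor on
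the spectral curve whose push-forward is $\dv f$, and $l_i$ is the kernel
of $\res_{t_i}\theta$. So each point of $P_\tau$ comes from finitely many
Higgs bundles up to scaling. Hence $2N-1\le N-1+m$ for some stable $\tau$,
and $m=N$ by Lemma \ref{lem:R}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
(1) The points with $\rank\phi=1$ lie in $X$ by Proposition
\ref{prop:loc}. Since $p(H)\subset X\cap Z$, the rest follows from Lemma
\ref{lem:Z} and Proposition \ref{prop:dich}.

(2) The complement of $M$ is the zero set of $\wedge^2\phi$, so it has
pure codimension one. A component on which $\phi\ne0$ lies over a
component of some $R_\tau\cap\cH_1$, and Proposition \ref{prop:pole}
applies. Next consider a component over $Z$. The morphism $p$ induces a
proper birational morphism between the normalized closures of $M$, which is
an isomorphism over the generic point of this component. Its strict
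transform has dimension $2N-1$ and lies over $\{\hbar=0\}$. So it is
generically a component of $H$, and Lemma \ref{lem:H} applies.

(3) Here $N\ge2$. If $Z\ne\emptyset$, then $\dim Z\ge2N$ and
$Z\cap M=\emptyset$. So $Z$ is an irreducible component of $\oM$ that is
not contained in $X$ and meets $X$. If $Z=\emptyset$, there is a stable
type of defect $N\ge2$. By Proposition \ref{prop:loc}, $\cH$ is not normal
along $R_\tau$, and so $\oM$ is not normal along $R_\tau\cap\cH_1$.

Before proving (4), we count the stable types of defect $0$ when $g=0$. A
type of defect $0$ is given by $S$ and by $k\in\{0,\dots,n-4\}$ with
$k+|S|\equiv d+n\pmod 2$. The involution
$(d_1,d_2,S)\mapsto(d-d_1,d-d_2,S^c)$ changes the sign of $\sigma$. So
\begin{equation}\label{eq:count}
 \#\{\text{stable types of defect }0\}=2^{n-2}(n-3).
\end{equation}
For $g=0$ each $P_\tau=\BP^k\times\BP^{e-k}\times\BP^m$ is smooth and
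irreducible.

(4) Now $N=1$, $m\le1$ and $\cQ\cong\cO$. At a point of $R_\tau$, the map
$a$ vanishes only on $S$ and $b$ only on $S^c$. By Lemma \ref{lem:eq}, the
ideal of the smooth surface $R_\tau$ in the complete local ring of $\cH$ is
principal. This ring has dimension at least $3$ by Proposition
\ref{prop:loc}, so it is regular. Hence $\oM\setminus Z$ is smooth.

Suppose that $Z\ne\emptyset$. It is a smooth irreducible curve. For
$z\in Z$ put
\[
 W_z=\{\psi\in\Hom(E_1,E_2)\mid\tr(\psi\adj\nabla)=0\}.
\]
Then $p^{-1}(z)=\BP(W_z)$, and $\dim W_z\ge4-h^0(K_D)=1$. The set
$\{\hbar=0\}\subset M'$ consists of $H$ and finitely many points. The curve
$H$ is irreducible, because the Higgs bundles with a fixed nonzero
determinant are parametrized by the Jacobian of their spectral curve. So
$H$ dominates $Z$, and $p$ has finite fibers. Thus $Z\subset X$ and
$\dim W_z=1$. By (ii), a first-order variation of $\phi$ at $z$ lies in
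$W_z$. Hence $\dim T_z\oM\le\dim T_zZ+\dim W_z=2$, and $\oM=X$ is smooth.

The surface $M$ is irreducible, and irreducible connections are dense in it
\cite{IIS1}. So changes of weight, twists and elementary transformations
make it birational to the surface of \cite{IIS2}, which is rational.

By \eqref{eq:count} and Proposition \ref{prop:loc}, the types of defect $0$
give four components $Y_1,\dots,Y_4$ of $Y$, of multiplicity $1$. By
Proposition \ref{prop:dich} there is exactly one more component $Y_0$.
Either it comes from a type of defect $1$, or it is $Z$, along which
$\wedge^2\phi=\hbar^2\delta$. In both cases its multiplicity is $2$.
Comparing with (2), we get $Y=-\dv\omega_M$.

The bundle $\cO(Y)$ has fibers $\Hom(\det E_1,\det E_2)$. Since
$h^0(\cQ)=1$, it is trivialized on $Z$ by $\det\nabla$. The normalization
of any other component of $Y$ lifts to $M'$, and $\psi$ has generic rank
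one at every point of the lift. So $ab$ is a regular section along the
lift, as one sees by evaluating at a point of $C\setminus D$ where
$\psi\ne0$. It vanishes nowhere by (S1). Therefore $Y\cdot Y_i=0$ for all
$i$.

Finally, $Y$ is connected because $H^1(K_{\oM})=0$. Hence $Y_i^2<0$, and by
adjunction all $Y_i$ are $(-2)$-curves. The equations $Y\cdot Y_i=0$ then
force the configuration $D_4^{(1)}$. \qed

\subsection{Construction and smoothness of $\tM$}
Assume the hypothesis of Theorem \ref{thm:B}. Let $\hM$ parametrize a point
of $M'$ together with lines $l_i'\subset E_2|_{t_i}$ such that
\begin{equation}\label{eq:flag}
 \psi(l_i)\subset l_i',\qquad
 (\res_{t_i}\nabla-\hbar\lambda_i^-\psi)(E_1|_{t_i})\subset l_i' .
\end{equation}
It is projective over $M'$. Take a basis $e_1\in l_i$, $e_2$ of
$E_1|_{t_i}$. Then \eqref{eq:flag} says that $l_i'$ contains
$u=\psi e_1$ and $u'=(\res_{t_i}\nabla-\hbar\lambda_i^-\psi)e_2$, and the
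residue of (ii) says that $u\wedge u'=0$. So $l_i'$ exists and is unique,
also in families, wherever $(u,u')\ne(0,0)$. This holds where
$\delta\ne0$, and over the general points of $P_\tau$ when $m=0$.

From now on, $x_i$ and $y_i$ denote the maps $l_i\to l_i'$ and
$E_1|_{t_i}/l_i\to E_2|_{t_i}/l_i'$ induced by $\psi$. They are sections of
line bundles on $\hM$, and $x_iy_i=\delta$.

\begin{Definition}
$\tM$ is the blow-up of $\hM$ along the ideal $\prod_{i<j}(x_i,x_j)$. We
put $\cD_0=\{\hbar=0\}$ and $\cD_1=\{\delta=0\}$ in $\tM$.
\end{Definition}

Every stable type now has $m=0$ and $S^c\ne\emptyset$. So every point of
$\hM$ with $\delta=0$ satisfies
\begin{equation}\label{eq:star}
 \psi\text{ is nowhere zero},\quad ab\ne0,\quad
 (x_i,y_i)\ne(0,0)\text{ for some }i .
\end{equation}
Let $\hM^{\rm fr}\to\hM$ be the torus bundle of choices of a representative
$(\hbar,\psi)$, of isomorphisms $\det E_j\cong L$, and of generators of all
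$l_i$ and $l_i'$. On it, $\hbar,x_i,y_i$ are functions. Put
\[
 V=\{x_1y_1=\dots=x_ny_n\}\subset\BA^{2n}.
\]

\begin{Proposition}\label{prop:smooth}
The morphism $(\hbar,x,y):\hM^{\rm fr}\to\BA^1\times V$ is smooth at every
point with $\delta=0$. For a family of data over $T$, the same holds for
the morphism to $T\times\BA^1\times V$.
\end{Proposition}

\begin{proof}
We use only \eqref{eq:star}. Let $R$ be an artinian local ring, over $T$ in
the relative case, and let $I$ be an ideal with $\fm I=0$. Take a framed
object over $R/I$ and lifts $\hbar,x_i,y_i,\delta\in R$ with
$x_iy_i=\delta$. We must lift the object with these values.

\emph{Local lifts exist.} Use frames whose first vectors at $t_i$ are the
given generators. Then (iii) and \eqref{eq:flag} read
\[
 \psi(t_i)=\begin{pmatrix}x_i&*\\0&y_i\end{pmatrix},\qquad
 \res_{t_i}\Theta=\begin{pmatrix}\hbar\lambda_ix_i&*\\
 0&\hbar\lambda_i^-y_i\end{pmatrix}.
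\]
Lift $\psi$ and $\Theta$ in this shape. The errors in the two equations
\eqref{eq:loc} lie in $I\otimes\cO(-D)$ and $I\otimes K$. On the closed
fiber $\psi$ is nowhere zero, so $\tr(\psi\adj\,\cdot\,)$ maps
$\sHom(E_1,E_2)$ onto $\cO$. We remove the errors by changing first $\psi$
by a section of $I\otimes\sHom(E_1,E_2)(-D)$, and then $\Theta$ by a
section of $I\otimes\sHom(E_1,E_2)\otimes K$.

\emph{The obstruction.} We now work on the closed fiber. Call a map at
$t_i$ \emph{strict} if its matrix is strictly upper triangular. Let $\cF^0$
be the sheaf of pairs $(u_1,u_2)$ of traceless endomorphisms of $E_1,E_2$
that are strict at each $t_i$. Let $\cF^1$ be the sheaf of first-order
variations $(\psi',\nabla')$ that preserve (i) and \eqref{eq:loc} with
$\hbar,\delta$ fixed, and for which $\psi'(t_i)$ and $\res_{t_i}\nabla'$
are strict. Put
\begin{equation}\label{eq:d}
 \partial(u_1,u_2)=(u_2\psi-\psi u_1,\ u_2\nabla-\nabla u_1).
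\end{equation}
The sheaf of isomorphism classes of local lifts is a torsor under
$I\otimes\coker\partial$. A global section of it comes from a global lift,
because $H^2(C,\ker\partial)=0$ in the Zariski topology. So it suffices to
prove that $H^1(C,\coker\partial)=0$.

\emph{Vanishing.} Let $\cG_a$ and $\cG_b$ be the subsheaves of $\cF^1$
defined by $\psi'=0$ together with $\nabla'E_1\subset A_2\otimes K_D$ and
$\nabla'A_1=0$, respectively. For such pairs the linearized equations hold
automatically. Put $\cG_0=\cG_a\cap\cG_b$.

On a dense open subset of $C\setminus D$, choose frames adapted to
$A_1,A_2$ in which $a,b,f$ are units. The first equation of \eqref{eq:loc}
gives $\psi'_{21}=0$. For
$u_j=\left(\begin{smallmatrix}p_j&q_j\\ r_j&-p_j\end{smallmatrix}\right)$
we have
\[
 u_2\psi-\psi u_1=f\begin{pmatrix}-r_1&p_1+p_2\\0&r_2\end{pmatrix}.
\]
So modulo the image of $\partial$ we may assume $\psi'=0$, and then the
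second equation gives $\nabla'_{21}=0$. If $r_1=r_2=p_1+p_2=0$, then
$u_2\nabla-\nabla u_1$ has diagonal entries $2p_2a$ and $-2p_2b$, and
$q_1,q_2$ contribute $q_2b-aq_1$ to its upper right entry. Hence, outside a
finite set, $\cG_0$ maps to zero in $\coker\partial$, and each of
$\cG_a,\cG_b$ maps onto it. It follows that $H^1(\coker\partial)$ is a
quotient of both $H^1(\cG_a/\cG_0)$ and $H^1(\cG_b/\cG_0)$.

Put $\Lambda=A_1^{-1}A_2$. Let $S_x$ be the set of $i$ with $x_i\ne0$, that
is, $l_i\ne A_1|_{t_i}$. Let $S_y$ be the set of $i$ with $y_i\ne0$, that
is, $l'_i\ne A_2|_{t_i}$. These sets are disjoint. The condition on
residues gives
\[
 \cG_a/\cG_0=\Lambda K(S_x),\qquad \cG_b/\cG_0=\Lambda^{-1}K(S_y).
\]
If both had nonzero $H^1$, then $\Lambda^{-1}(-S_x)$ and $\Lambda(-S_y)$
would have nonzero sections. This forces $S_x=S_y=\emptyset$, contrary to
\eqref{eq:star}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
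(1) Where $\delta\ne0$ we have $\tM=\hM=M'$, and the assertion follows from
the smoothness of $\cH^\circ$ over $\BA^1$, which also holds in families.
Where $\delta=0$, Proposition \ref{prop:smooth} reduces it to the blow-up
of $V$, since blowing up commutes with flat base change.

This blow-up is a standard toric resolution (cf.\ \cite{GS}). The scheme
$V$ is integral, being a complete intersection with a dense open torus. The
blow-up is covered by the charts on which, after a permutation of the
indices, $x_1\mid x_2\mid\dots\mid x_n$. Such a chart is $\BA^{n+1}$, with
\[
 x_i=v_0\cdots v_{i-1},\qquad y_i=v_i\cdots v_n,\qquad
 \delta=v_0\cdots v_n .
\]
The toric divisors are smooth and torus invariant, so they define smooth
divisors on $\tM$. This proves the assertions on $\tM$ and $\cD$.

The charts also show that at the generic point of a component of $\cD_1$ no
pair $(x_i,y_i)$ vanishes, and that $\tM=\hM$ there. Near such a point,
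$\{\delta=0\}$ parametrizes, up to $\Gm$, objects of a type $\tau$ of
defect $0$, with $l_i'=A_2|_{t_i}$ exactly for $i\notin S$. We repeat the
proof of Lemma \ref{lem:R}, using splittings with $l_i'=B_2|_{t_i}$ for
$i\in S$. The complex becomes
\[
 \sHom(B_1,A_1)(-S^c)\oplus\sHom(B_2,A_2)(-S)\longrightarrow
 \sHom(B_1,A_2)\otimes K .
\]
It has $\bH^2=0$, so this locus is smooth over $P_\tau$. Hence the generic
point of our component lies over a general point of $P_\tau$. There the
$l_i'$ are unique and $\hbar\ne0$, so $\tM\to\oM$ is a local isomorphism.
The components of $\cD_1$ thus correspond bijectively to those of the
$R_\tau\cap\cH_1$ with $\tau$ stable. For $g=0$ their number is given by
\eqref{eq:count}.

(2) It suffices to check this at the generic points of $\cD$. As $H$ is
dense in $\cD_0$, we apply Lemma \ref{lem:H} to $\cD_0$, and Proposition
\ref{prop:pole} with $m=0$ to $\cD_1$.

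(3) We have $\wedge^2\phi=\hbar^2\delta$, which gives $\widetilde Y$.
Consider the sections of $\cO(\widetilde Y)\otimes H^0(\cQ)$ given by
$\det\nabla$ on $\cD_0$ and by $ab$ on $\cD_1$. They agree on the reduced
scheme $\cD_0\cap\cD_1$, so they glue. The resulting section vanishes
nowhere by (S1), and it defines $h$. Stable types of defect $0$ exist, by
the involution used for \eqref{eq:count}. Since $P_\tau\to|\cQ|$ is
surjective, so is $h$.

If $(g,n)=(0,4)$, then $\tM\to\oM$ is a birational morphism of smooth
projective surfaces which contracts no curve. So it is an isomorphism.
\qed

\begin{proof}[Proof of Corollary \ref{cor:C}]
Now put $w_i=\alpha_{2i}-\alpha_{2i-1}$. Take the scheme $\oM_2$ of Theorem
\ref{thm:Ma}, with exponents $\lambda_i^-,\lambda_i$ and with generic
weights on $E_1$ and $E_2$ that are both very close to $\alpha$. Lemma
\ref{lem:stab} holds for it, with the same proof. Let $\hM$ parametrize a
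point of $\oM_2$ together with a factorization $\phi=\hbar\psi$, up to
scalars, such that $\psi\ne0$ and $(\psi,\nabla)$ is an $\hbar$-object
satisfying \eqref{eq:flag}. It is projective, and its open subset
$\hbar\delta\ne0$ is the given moduli space.

At a point with $\delta=0$, stability gives $ab\ne0$ and
\[
 2m+\sum_i(\epsilon_i+\epsilon_i')w_i+(\text{small term})<0 .
\]
Here $\epsilon_i=1$ if $l_i=A_1|_{t_i}$ and $\epsilon_i=-1$ otherwise, and
$\epsilon_i'$ is defined in the same way from $l_i'$ and $A_2$. If
$\epsilon_i=\epsilon_i'=-1$, then $f(t_i)=0$ by \eqref{eq:flag}. This
happens for at most $m$ indices, and $w_i<1$. So $m=0$, and then
$\epsilon_i=-\epsilon_i'$ for all $i$.

Thus \eqref{eq:star} holds and no pair $(x_i,y_i)$ vanishes. At such points
$V$ is smooth and $\delta$ is a coordinate. By the proof of Proposition
\ref{prop:smooth}, $\hM$ itself is smooth, with simple normal crossing
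boundary $\{\hbar\delta=0\}$. As in the proof of (1) above, each generic
point of $\{\delta=0\}$ lies over a general point of some $P_\tau$ with
$m=0$. By Lemma \ref{lem:R} and the uniqueness of the $l_i'$, the scheme
$\hM$ is locally isomorphic to $\cH_1$ there. Proposition \ref{prop:pole}
and the proof of Lemma \ref{lem:H} complete the argument.
\end{proof}

\section{Moduli of stable parabolic $\phi$-connections of arbitrary rank}
\label{sec:rank}

Take generic weights in Theorem \ref{thm:Ma}, and let $M_r\subset\oM_r$ be
the open set where $\phi$ is invertible. It is a moduli space of stable
parabolic connections. By \cite{In} it is smooth of dimension
$2N_r=2r^2(g-1)+nr(r-1)+2$, and it has a symplectic form $\omega$.

Part (1) of the next theorem is modelled on the Poisson structures on
moduli of sheaves on Poisson surfaces \cite{Bo} and on noncommutative
surfaces \cite{Ra}. We give a direct proof, which also controls the
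boundary.

\begin{Theorem}
\begin{enumerate}
\item The Poisson structure $\omega^{-1}$ extends to the normalization of
the closure of $M_r$. The form $\omega^{N_r}$ has a pole along every
component of the complement of $M_r$. So this complement is the support of
an effective anti-canonical divisor.
\item Let $N_r\ge2$. Assume that some parabolic bundle of rank $r$ and
degree $d$ is stable for both weights and has a strongly parabolic Higgs
field $\theta$ with $\det\theta\ne0$. Then $\oM_r$ is reducible and
singular. The assumption always holds for $g\ge2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $U\subset\oM_r$ be a small affine open set. Let $\Spec R$ be its
intersection with an irreducible component of the closure of $M_r$, with
the reduced structure. We shall extend the Hamiltonian vector field of a
function $h\in\cO(U)$ to $\Spec R$.

Deformations of the universal family over $R$ are governed by a complex
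$\partial:\cF^0\to\cF^1$ given by \eqref{eq:d}, with $\psi=\phi$. Here
$\cF^0$ consists of all pairs of parabolic endomorphisms, and $\cF^1$ of
all pairs $(\phi',\nabla')$ satisfying the defining conditions, which are
linear. Fix $p\in C\setminus D$, a coordinate $z$ at $p$ and frames over
$R[[z]]$. Write $\nabla=\phi\,d+\Theta$ and $\nabla'=\phi'd+\Theta'$. The
hypercohomology is computed by the following complex $P^\bullet$ of
projective $R$-modules:
\[
 \Gamma(C\setminus p,\cF^0)\to
 \frac{\cF^0((z))}{\cF^0[[z]]}\oplus\Gamma(C\setminus p,\cF^1)\to
 \frac{\cF^1((z))}{\cF^1[[z]]}.
\]
A $1$-cocycle is a pair $(u,\xi)$ such that $\xi-\partial u$ is regular at
$p$. For every $R$-module $I$ we have
${\rm Der}(\cO(U),I)=H^1(P^\bullet\otimes I)$.

The complex $P^\bullet$ is homotopy equivalent to a complex
$Q^0\to Q^1\to Q^2$ of finite projective modules. The first map has
constant rank because stable objects are simple, so its cokernel is
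projective. Hence $H^1(P^\bullet\otimes-)$ is represented by a quotient of
the dual of this cokernel. So $dh$ is induced by a linear form on $P^1$
which kills the image of $P^0$. By Serre duality, this form can be written
as
\[
 dh(u,\xi)=\res_p\tr(v_1u_1+v_2u_2+v_3\phi'+b\,\Theta').
\]
Here $v_1,v_2$ are matrices of regular $1$-forms at $p$, and $v_3$ and $b$
are matrices of Laurent $1$-forms and Laurent functions. On a coboundary
$(u,\partial u)$ the form equals $\res_p\tr(\chi_1u_1+\chi_2u_2)$, where
\[
 \chi_1=v_1-v_3\phi-b\Theta+d(b\phi),\qquad
 \chi_2=v_2+\phi v_3+\Theta b .
\]
This vanishes for all $u\in P^0$. By Serre duality again, $\chi_1$ and
$\chi_2$ extend to strongly parabolic Higgs fields on $C\setminus p$. Put
\[
 u^h=(b\phi,\phi b),\qquad \xi^h=(0,-\phi\chi_1-\chi_2\phi).
\]
We have $\partial u^h=(0,\phi b\Theta-\Theta b\phi-\phi\,d(b\phi))$, and so
\[
 \xi^h-\partial u^h=(0,\Theta^h),\qquad \Theta^h=-\phi v_1-v_2\phi .
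\]
This is regular at $p$. So $(u^h,\xi^h)$ defines a derivation
$\vartheta_h:\cO(U)\to R$.

On $M_r$ every tangent vector has a representative with $\phi'=0$ and
$u_2=\phi u_1\phi^{-1}$. For such a representative,
\[
 dh(u,\xi)=\res_p\tr\bigl(u_1^h\,\phi^{-1}\Theta'
 -\phi^{-1}\Theta^h\,u_1\bigr).
\]
Up to a fixed sign, this is the \v Cech cup product defining
$\omega(\vartheta_h,(u,\xi))$ for the connection $\phi^{-1}\nabla$. So
$\vartheta_h$ is the Hamiltonian vector field of $h$ on $M_r$. As $M_r$ is
dense in $\Spec R$, it induces a derivation of $R$. Thus
$\{R,R\}\subset R$.

Let $\delta\in R$ be the value of $\det\phi$ at a point of $C\setminus p$,
in some frames. Its zero set is the complement of $M_r$. The deformation
$\vartheta_h$ does not change $(E_1,E_2,\phi)$ on $C\setminus p$. Hence
$\{R,\delta\}\subset\delta R$.

By the theorem of Kaledin \cite{Ka}, every derivation and every Poisson
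bracket of a finitely generated domain over $\C$ extends to its
normalization. (For derivations this is due to Seidenberg.) We apply this
to the bracket and to the derivation $\delta^{-1}\{\delta,\cdot\}$. Let $t$
be a uniformizer at the generic point of a boundary divisor. Then $\delta$
is a unit times a positive power of $t$, so $\{t,\cdot\}$ is divisible by
$t$. Therefore the top exterior power of $\omega^{-1}$ vanishes along the
divisor.

(2) Let $E$ be the given parabolic bundle. Every invariant pair of
$o=(E,E,0,\theta)$ has $\rank F_1\le\rank F_2$, and $E$ is stable for both
weights. So $o$ is stable. As $E$ is simple, the obstruction to a
connection $\nabla_0$ on $E$ with the given exponents lies in a
one-dimensional space. It equals $d+\sum\nu_{i,j}=0$. The family
$(E,E,\hbar\cdot{\rm id},\hbar\nabla_0+\theta)$ shows that $o$ lies in the
closure of $M_r$.

The stack of parabolic bundles is smooth of dimension $N_r-1$. By Serre
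duality, the sheaf of strongly parabolic maps $E_1\to E_2\otimes K_D$ has
Euler characteristic $N_r-1$. So the locus $\phi=0$ in $\oM_r$ has
dimension at least $3(N_r-1)+1\ge2N_r$ at $o$. It is disjoint from $M_r$.
Hence at least two irreducible components of $\oM_r$ pass through $o$.

For $g\ge2$ a general parabolic bundle is stable for both weights, and we
may take for $\theta$ a nonzero holomorphic $1$-form times the identity.
\end{proof}

\end{document}
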